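\documentclass[a4paper]{scrartcl}
\setkomafont{disposition}{\normalfont}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dow}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Fpr}{F_{\mathrm{pr}}}
\newcommand{\Fsh}{F_{\mathrm{sh}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The Phase Diagram of Random Bifiltered Dowker Complexes}
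\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine where the two-parameter persistent homology of a random relation vanishes.
The Dowker complex of a matrix with independent uniform entries is bifiltered by a cutoff $p$ on the entries and by the total weight $m$.
For every degree and every $m$, we find the exact exponents of $p$ at which homology is born and at which it dies, with integer coefficients and for any polynomial aspect ratio.
We also show that some class persists between any two exponents inside this window.
This answers a question of Hellmer and Spali\'nski, and the same thresholds hold for multineighbor complexes of Erd\H{o}s--R\'enyi graphs.
The second parameter changes the topology qualitatively.
Away from the thresholds, homology at $m=1$ is free and sits in one degree.
For larger $m$ it can occupy arbitrarily many degrees, and contain any prescribed finite abelian group, over polynomially wide ranges of $p$.
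\end{abstract}

\section{Introduction}\label{sec:Introduction}
A real matrix $\Lambda$ gives rise to a family of simplicial complexes $\Dow(R_p)_m$, in which a set of rows is a simplex if at least $m$ columns have entries $\leq p$ in all of these rows.
Hellmer and Spali\'nski \cite{HS} developed this bifiltered Dowker complex as a density-sensitive tool for data analysis.
They computed its Hilbert function for matrices with independent uniform entries and asked for the vanishing thresholds of its homology \cite[Section~5]{HS}.
There are three reasons to want an answer:
\begin{itemize}
    \item Independent entries are the basic null model for relational data. The thresholds say where in the $(m,p)$-plane pure noise produces homology.
    \item For symmetric $\Lambda$, one obtains the $m$-neighbor complex of the random graph $G(n,p)$. It interpolates between Lov\'asz's neighborhood complex \cite{Lovasz} and complexes resembling those of Linial and Meshulam \cite{BS,LM}.
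    \item The simplices are strongly dependent, since all of them are determined by $n^2$ random numbers, and the dimension can be a power of $n$. Neither counting cocycles nor bounding the dimension locates the thresholds.
\end{itemize}

For square matrices, the answer is given by the two numbers
\begin{equation}\label{eq:square}
t^-_{\ell,m}=\min\left\{\frac{m(\ell+1)}{m+1},\ \frac{(\ell+m)(\ell+2)}{2\ell+m+3}\right\},\qquad
t^+_{\ell,m}=\min\left\{\frac{m(\ell+2)}{m+1},\ \frac{\ell+m+1}{2}\right\}.
\end{equation}

\begin{theorem}\label{thm:Square}
Let $R_p$ be the sublevel relation of an $n\times n$ matrix with independent uniform entries in $[0,1]$, or the adjacency relation of the random graph process $G(n,p)$.
Fix $\ell\geq0$, $m\geq1$ and $t>0$, and let $p=n^{-1/t}$.
With probability tending to one, the following hold over $\Z$ and over every field.
\begin{enumerate}[i)]
    \item If $t<t^-_{\ell,m}$, then $\rH_i(\Dow(R_p)_m)=0$ for all $i\geq\ell$.
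    \item If $t^-_{\ell,m}<t\leq t'<t^+_{\ell,m}$ with $t'$ fixed and $p'=n^{-1/t'}$, then the structure map $\rH_\ell(\Dow(R_p)_m)\to\rH_\ell(\Dow(R_{p'})_m)$ is non-zero.
    \item If $t>t^+_{\ell,m}$, then $\rH_i(\Dow(R_p)_m)=0$ for all $i\leq\ell$.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:Bicliques}, we describe the total weight filtration in terms of the all-ones submatrices of a relation.
This yields a way to detect homology classes locally and a way to cut cycles into small pieces.

In Section~\ref{sec:Vanishing}, we prove the two vanishing statements for rectangular matrices (Theorems~\ref{thm:Sparse} and~\ref{thm:Dense}).
The sparse case reduces to an extremal problem for relations, which we solve exactly.
In the dense case, we show that each additional random row kills a definite proportion of whatever homology is left.

Section~\ref{sec:Persistence} contains the persistence statement (Theorem~\ref{thm:Persistence}) and the following result on torsion.

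\begin{theorem}\label{thm:Torsion}
For every finite abelian group $\Gamma$ there is a constant $C_\Gamma$, independent of $\ell$ and $m$, with the following property.
In the setting of Theorem~\ref{thm:Square}, if
\[
t^-_{\ell,m}+C_\Gamma<t<t^+_{\ell,m}-4,
\]
then $\Gamma$ is a direct summand of $\rH_\ell(\Dow(R_p)_m;\Z)$ with probability tending to one.
\end{theorem}

For $m=\ell$, the window $]t^-_{\ell,m},t^+_{\ell,m}[$ has length $\ell/3+O(1)$, so torsion is present on all but a bounded part of it.
By comparison, experiments on Linial--Meshulam complexes show torsion only in a short burst near one density \cite{LP}.

Among earlier work, the closest is that of Babson and Spali\'nski \cite{BS}, who determine when the $m$-neighbor complex of $G(n,p)$ contains a full skeleton or a given subcomplex.
We know of no earlier homology thresholds for $m\geq2$.
For $m=1$, Kahle \cite{Kahle07} proved that $\rH_\ell$ vanishes for $t>\ell+2$ and for $t$ below roughly $(\ell+2)/4$.
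Shukla and Yogeshwaran \cite{SY} revisited the problem by spectral methods and left the thresholds open.
A non-vanishing claim in \cite{Kahle07} conflicts with Theorem~\ref{thm:Square}; Remark~\ref{rmk:Kahle} gives a counterexample to the criterion behind it.
Thresholds are known for models with independent faces \cite{LM,MW,HKP} and, rationally, for random clique complexes \cite{Kahle09,Kahle14}; see \cite{Flag26} for recent progress on the latter over $\Z$.
We borrow two ideas from this literature.
Bounding the connected pieces of a cycle follows Kahle \cite{Kahle09}.
Tracking the decay of a rank, and then taking a union bound over the primes dividing a torsion group, follows Hoffman, Kahle and Paquette \cite{HKP}.

\section{Background}\label{sec:Background}

\subsection{Dowker Complexes and Total Weight}
Let $R\subseteq X\times Y$ be a relation between finite sets, whose elements we call \emph{rows} and \emph{columns}.
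For $A\subseteq X$, let $N(A)\subseteq Y$ be the set of columns related to every row of $A$, the \emph{witnesses} of $A$.
In particular, $N(\emptyset)=Y$.
For $B\subseteq Y$ we define $N(B)\subseteq X$ symmetrically, and we put $\deg y=|N(y)|$.

\begin{definition}[\cite{Dowker,Robinson,HS}]
For $m\geq0$, the \emph{Dowker complex of total weight $m$} is
\[
\Dow(R)_m=\{\sigma\subseteq X\colon |N(\sigma)|\geq m\}.
\]
\end{definition}

Thus $\Dow(R)_0$ is the full simplex on $X$ and $\Dow(R)_1$ is the classical Dowker complex.
For $X'\subseteq X$ and $Y'\subseteq Y$, we write $\Dow(X',Y')_m$ for the complex of the restriction $R\cap(X'\times Y')$, and $e(X',Y')$ for the size of that restriction.

We allow the empty simplex, so all chain complexes $C(L)$ are augmented and all homology is reduced.
If $|Y|<m$, then $\Dow(R)_m$ has no simplices at all and its homology is zero.
Coefficients are integers unless stated otherwise.
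A complex is \emph{$k$-acyclic} if $\rH_i=0$ for all $i\leq k$.
Deleting a vertex $x$ from a complex $L$ gives the exact sequence
\begin{equation}\label{eq:vertex}
\rH_i(\lk x)\to\rH_i(L-x)\to\rH_i(L)\to\rH_{i-1}(\lk x).
\end{equation}
In $\Dow(R)_m$, the link of $x$ is $\Dow(X\setminus x,N(x))_m$.

\subsection{Random Relations}
One model covers both random matrices and random graphs.

\begin{definition}\label{def:Random}
Let $X,Y$ be finite sets, not necessarily disjoint.
Give the two-element subsets of $X\cup Y$ independent uniform labels in $[0,1]$, and let $G_p$ be the graph of pairs with label at most $p$.
The \emph{random relation} is
\[
R_p=\{(x,y)\in X\times Y\colon \{x,y\}\in G_p\}.
\]
We consider sequences $(X,Y,p)$ with $p\to0$.
For $u,v>0$, we say that $R_p$ has \emph{type $(u,v)$} if $|X|=p^{-u+o(1)}$ and $|Y|=p^{-v+o(1)}$.
\end{definition}

Disjoint $X$ and $Y$ give a matrix with independent entries, while $X=Y$ gives the adjacency relation of $G(n,p)$.
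We abbreviate ``with probability tending to one'' by \emph{w.h.p.}

\begin{definition}\label{def:Thresholds}
For $\ell\geq0$, $m\geq1$ and $v>0$, put $s=\ell+1-v$ and
\[
u^-_{\ell,m}(v)=\min\left\{ms,\ s+(m-1)\frac{s+1}{\ell+2}\right\},\qquad
u^+_{\ell,m}(v)=\min\{m(s+1),\ s+m\}.
\]
\end{definition}

Both functions increase with $\ell$, and all four expressions decrease with $v$.
The relations in Theorem~\ref{thm:Square} have type $(t,t)$, and the solution of $t=u^\pm_{\ell,m}(t)$ is $t^\pm_{\ell,m}$.
Theorem~\ref{thm:Square} is therefore the case $u=v$ of Theorems~\ref{thm:Sparse}, \ref{thm:Dense} and~\ref{thm:Persistence}.

\section{The Total Weight Filtration via Bicliques}\label{sec:Bicliques}
Everything in this section is deterministic.

\subsection{The Biclique Complex}

\begin{definition}
The \emph{biclique complex} $\K(R)$ has vertex set $X\sqcup Y$.
Its simplices are the sets $A\sqcup B$ with $A\times B\subseteq R$, where $A$ or $B$ may be empty.
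For a simplex $\tau=A\sqcup B$, let $R^\tau$ be the restriction of $R$ to the rows $N(B)\setminus A$ and the columns $N(A)\setminus B$.
\end{definition}

The link of $\tau$ in $\K(R)$ is $\K(R^\tau)$.
As before, $\K(X',Y')$ refers to a restriction of $R$.
The case $m=0$ of the next lemma is the known fact that $\K(R)$ is a suspension of the Dowker complex, see \cite{NR}.

\begin{lemma}\label{lem:Layers}
For $m\geq0$ there are isomorphisms, natural for inclusions of relations,
\[
H_i(\Dow(R)_m,\Dow(R)_{m+1})\cong\bigoplus_{B\subseteq Y,\ |B|=m}\rH_i(\K(R^B)).
\]
\end{lemma}
\begin{proof}
Let $m=0$.
Define a surjective chain map $C(\K(R))\to C(\Dow(R)_0,\Dow(R)_1)$ by sending $A\sqcup\emptyset$ to $A$ and all other simplices to zero.
Its kernel is spanned by the simplices $A\sqcup B$ with $N(A)\neq\emptyset$.
Filter the kernel by $|A|$.
The graded pieces are sums of shifted chain complexes of the non-empty simplices $N(A)$, so the kernel is acyclic.

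For general $m$, the relative chain complex has as a basis the $\sigma$ with $|N(\sigma)|=m$.
Passing to a face can only enlarge the set of witnesses, so this complex splits according to $B=N(\sigma)$.
The summand of $B$ is $C(\Dow(R^B)_0,\Dow(R^B)_1)$, to which the first case applies.
\end{proof}

For a simplex $\eta$ of a complex $L$, the \emph{link map} $\rH_i(L)\to\rH_{i-|\eta|}(\lk\eta)$ discards the simplices not containing $\eta$ and removes $\eta$ from the others.
Let $\tau\in\K(R)$ contain a set $B$ of $m$ columns.
Projecting to the summand of $B$ in Lemma~\ref{lem:Layers} and applying the link map of $\tau\setminus B$, we get a homomorphism
\[
\pi_{B,\tau}\colon\rH_\ell(\Dow(R)_m)\longrightarrow\rH_\ell(\K(R^B))\longrightarrow\rH_{\ell+m-|\tau|}(\K(R^\tau)).
\]
It is natural for inclusions of relations.

\begin{example}\label{ex:Patterns}
We define two relations on the rows $x_0,\ldots,x_{\ell+1}$.
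\begin{itemize}
    \item In $\Fpr$ (private witnesses), there are for each $i$ exactly $m$ columns related to all rows except $x_i$. We call one of them $y_i$.
    \item In $\Fsh$ (shared witnesses), there is a single such column $y_i$ for each $i$, and there are $m-1$ further columns related to all rows.
\end{itemize}
For either relation $F$, the complex $\Dow(F)_m$ is the boundary of an $(\ell+1)$-simplex.
Let $\zeta$ be its fundamental class, let $\sigma=\{x_0,\ldots,x_\ell\}$, and let $B=N(\sigma)$, so that $|B|=m$.
Take $0\leq a\leq\ell$, with $a=\ell$ in the case of $\Fpr$, and put
\[
\tau=\{x_1,\ldots,x_a\}\sqcup(B\cup\{y_{a+1},\ldots,y_\ell\}).
\]
Then $F^\tau$ has the single row $x_0$ and no related pairs, and
\begin{equation}\label{eq:detect}
\pi_{B,\tau}(\zeta)=\pm[x_0-y_0].
\end{equation}
Indeed, $\sigma$ is the only simplex whose witness set is $B$, so $\zeta$ projects to a generator of $\rH_\ell(\K(F^B))\cong\Z$.
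The complex $\K(F^B)$ is the join, over $0\leq i\leq\ell$, of the disjoint union of the point $x_i$ and a simplex containing $y_i$.
The generator is thus the cross-polytope on $x_0,y_0,\ldots,x_\ell,y_\ell$, which the link map sends to $\pm(x_0-y_0)$.
\end{example}

\subsection{Localizing Cycles}
The simplices of $\Dow(R)_m$ can be very large, so we cannot expect cycles to fall into small pieces in the simplicial chain complex.
We use a different chain complex, over a field $\F$.

The ideal $I\subseteq\F[Y]$ generated by all squarefree monomials of degree $m$ has a linear resolution.
This follows from the theorem of Eagon and Reiner \cite{ER} that a Stanley--Reisner ideal has a linear resolution if the Alexander dual complex is Cohen--Macaulay; here the dual is a skeleton of a simplex.
So in the minimal multigraded free resolution of $\F[Y]/I$, the generators in homological degree $j\geq1$ have squarefree multidegrees $B\subseteq Y$ with $|B|=m+j-1$.
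Let $M_B$ be the vector space spanned by the generators of multidegree $B$, with $M_\emptyset=\F$ in homological degree $0$.
The part of the resolution in multidegree $W\subseteq Y$ is a chain complex
\[
P(W)=\bigoplus_{B\subseteq W}M_B.
\]
It is a subcomplex of $P(W')$ for $W\subseteq W'$, and it is exact in degrees $j\geq1$.
Its homology in degree $0$ is $\F$ if $|W|<m$, and zero otherwise.

For $X'\subseteq X$ and $Y'\subseteq Y$, form the double complex
\[
C_{i,j}(X',Y')=\bigoplus_{A\subseteq X',\ |A|=i}P_j(N(A)\cap Y').
\]
Here $\partial'$ is the simplicial boundary in $A$, and $\partial''$ is the differential of $P$, with signs chosen so that they anticommute.
For fixed $B$, the differential $\partial'$ is that of the simplex on $N(B)\cap X'$, so it is exact at every $i\geq1$.
The differential $\partial''$ is exact at every $j\geq1$, and its cokernel at $j=0$ is spanned by the non-faces of $\Dow(X',Y')_m$.
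Therefore, for $k\geq0$,
\begin{equation}\label{eq:total}
H_{k+2}(\operatorname{Tot}C(X',Y'))\cong H_{k+1}(\Dow(X',Y')_0,\Dow(X',Y')_m;\F)\cong\rH_k(\Dow(X',Y')_m;\F).
\end{equation}

\begin{lemma}\label{lem:Columns}
If $\rH_k(\Dow(X',Y')_m;\F)\neq0$, then $|Y'|\geq k+m+1$.
\end{lemma}
\begin{proof}
For $k=-1$ this is our convention.
For $k\geq0$, exactness of $\partial'$ shows that \eqref{eq:total} is a subquotient of $C_{0,k+2}=P_{k+2}(Y')$, which is zero if $|Y'|\leq k+m$.
\end{proof}

Now fix $0\leq a\leq\ell$ and put $r=\ell-a$.
A \emph{brick} is a simplex $A\sqcup B$ of $\K(R)$ with $|A|=a+1$ and $|B|=m+r$.
Two bricks are \emph{adjacent} if they share at least $a$ rows and, in case $r\geq1$, also at least $m+r-1$ columns.
A \emph{cluster} is a connected component of this adjacency graph.

\begin{lemma}\label{lem:Localize}
If $\rH_\ell(\Dow(R)_m;\F)\neq0$, then $\rH_\ell(\Dow(X',Y')_m;\F)\neq0$, where $X'$ and $Y'$ are the rows and columns used by some cluster.
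\end{lemma}
\begin{proof}
For a cycle $z$ of total degree $\ell+2$, call its component $w=z_{a+1,r+1}$ the \emph{corner} of $z$.
We have $\partial''w=-\partial'z_{a+2,r}$, and hence $\partial'\partial''w=0$.

\emph{A cycle with corner zero is a boundary.}
Its part in the bidegrees with $i\geq a+2$ is a cycle by itself.
The component of this part with the smallest $i$ is $\partial'$-closed, hence $\partial'$-exact.
Subtracting a boundary removes it and changes only the next component.
Repeating this shows that the part is a boundary.
The rest of the cycle has $j\geq r+2$ and is treated in the same way with $\partial''$.

\emph{Every $w\in C_{a+1,r+1}(X',Y')$ with $\partial'\partial''w=0$ is the corner of a cycle in $C(X',Y')$.}
Starting from $z_{a+1,r+1}=w$, solve $\partial'z_{i+1,j-1}=-\partial''z_{i,j}$ for $i=a+1,a+2,\ldots$ in turn.
The right side is $\partial'$-closed, by assumption in the first step and by the preceding equation afterwards, so a solution exists.
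The components with $j\geq r+2$ are found symmetrically.

Let $z$ be a cycle that is not a boundary.
Its corner is a sum of terms indexed by bricks.
The map $\partial'\partial''$ sends the term of $A\sqcup B$ to terms indexed by $A'\sqcup B'$, where $A'\subseteq A$ has $a$ elements and $B'\subseteq B$ has $m+r-1$ elements, or is empty if $r=0$.
Bricks in different clusters share no such term.
Hence the part $w_\kappa$ of the corner belonging to a cluster $\kappa$ satisfies $\partial'\partial''w_\kappa=0$.
Extend it to a cycle $z_\kappa$ on the rows and columns of $\kappa$.
Then $z-\sum_\kappa z_\kappa$ has corner zero, so some $z_\kappa$ is not a boundary.
\end{proof}

\section{Vanishing Thresholds}\label{sec:Vanishing}
We first show that sparse relations have no homology in high degrees, and then that dense relations have none in low degrees.

\subsection{Sparse Relations}

\begin{theorem}\label{thm:Sparse}
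Let $R_p$ have type $(u,v)$ with $u<u^-_{\ell,m}(v)$.
Then w.h.p.\ $\rH_i(\Dow(R_p)_m)=0$ for all $i\geq\ell$, over $\Z$ and over every field.
\end{theorem}

The plan is to show that clusters are bounded, and that a bounded relation carrying homology is too dense to occur.
Given $v$, define the \emph{load} of a row $x$ in a relation as
\[
\sum_{y\in N(x)}\max\left\{0,\ 1-\frac{v}{\deg y}\right\}.
\]
For $s=\ell+1-v>0$, every row of $\Fpr$ has load $ms$, and every row of $\Fsh$ has load $s+(m-1)\frac{s+1}{\ell+2}$.
These are the two terms of $u^-_{\ell,m}(v)$.
The next lemma says that no relation does better.

\begin{lemma}\label{lem:Density}
Let $0<v<\ell+1$ and $\rH_\ell(\Dow(R)_m;\F)\neq0$.
Then there are non-empty $X'\subseteq X$ and $Y'\subseteq Y$ with $e(X',Y')\geq u^-_{\ell,m}(v)|X'|+v|Y'|$.
\end{lemma}
\begin{proof}
Replace $R$ by a minimal restriction $(X',Y')$ with non-zero homology in degree $\ell$.
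A column of degree at most $\ell$ has no effect on the simplices of dimension at least $\ell$, so all columns have degree at least $\ell+1$.
The loads therefore sum to $e(X',Y')-v|Y'|$, and it suffices to show that every row $x$ has load at least $u^-_{\ell,m}(v)$.

Suppose $N(x)$ contains $i$ columns of degree exactly $\ell+1$ and $j$ columns of larger degree.
Put $\alpha=\frac{s}{\ell+1}$ and $\beta=\frac{s+1}{\ell+2}$.
Then $0<\alpha\leq\beta$, and the load of $x$ is at least $i\alpha+j\beta$.
By minimality and \eqref{eq:vertex}, the link of $x$ has homology in degree $\ell-1$.
This has two consequences.
First, $i+j\geq\ell+m$ by Lemma~\ref{lem:Columns}.
Second, $x$ lies in at least $\ell+1$ simplices of dimension $\ell$.
Each of them has at least $m-j$ witnesses of degree $\ell+1$, and such a column witnesses only one $\ell$-simplex.
So $i\geq(\ell+1)(m-j)$.

If $j\leq m-1$, the load is at least $(m-j)s+j\beta$.
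This is linear in $j$, so it is at least $\min\{ms,\ s+(m-1)\beta\}$.
If $j\geq m$, the load is at least
\[
(m-1)\beta+(i+j-m+1)\alpha\geq(m-1)\beta+s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sparse}]
Put $f(X',Y')=u|X'|+v|Y'|-e(X',Y')$.
We claim that for every constant $K$, w.h.p.
\begin{equation}\label{eq:sparse}
f(X',Y')\geq0\qquad\text{whenever }|X'|+|Y'|\leq K.
\end{equation}
Give weight $u$ to the elements of $X\setminus Y$, weight $v$ to those of $Y\setminus X$, and weight $\min\{u,v\}$ to those of $X\cap Y$.
There are at most $p^{-w+o(1)}$ elements of weight $w$.
By the first moment method, w.h.p.\ every set $S$ of at most $K$ elements spans at most $\wt(S)$ edges of $G_p$.
An edge contributes twice to $e(X',Y')$ only if it lies inside $X'\cap Y'$.
Hence
\[
e(X',Y')\leq\wt(X'\cup Y')+\wt(X'\cap Y')=\wt(X')+\wt(Y')\leq u|X'|+v|Y'|,
\]
which proves \eqref{eq:sparse}.

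The hypothesis implies $s>0$, $u<ms$ and $u+v<\ell+m$.
Take $a=\lfloor v\rfloor\leq\ell$ and $r=\ell-a$.
List the bricks of a cluster so that each after the first is adjacent to an earlier one, and follow the value of $f$ on the rows and columns seen so far.
Consider a brick that brings at least one new row or column.
\begin{itemize}
    \item If $r\geq1$, it brings one row, or one column, or one of each. Then $f$ changes by at most $u-(m+r)$, $v-(a+1)$ or $u+v-(\ell+m)$, respectively. All three are negative, the first because $a\leq v$.
    \item If $r=0$, then $s\leq1$. The brick brings $k\leq m$ columns and at most one row. Without a new row, $f$ changes by at most $-ks\leq-s$. With a new row, it changes by at most $u-ks-(m-k)\leq u-ms<0$.
\end{itemize}
So each such brick adds at most $m+1$ vertices and lowers $f$ by at least a fixed positive amount.
The initial value of $f$ is bounded.
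If $K$ is large enough in terms of $u,v,\ell,m$, then \eqref{eq:sparse} forces every cluster to use at most $K$ rows and columns in total.

If $\rH_\ell(\Dow(R_p)_m;\F)\neq0$ for some field, Lemmas~\ref{lem:Localize} and~\ref{lem:Density} now give a pair $(X',Y')$ violating \eqref{eq:sparse}.
So this group vanishes for all fields, and hence over $\Z$ by universal coefficients.

The same argument applies in each fixed degree $i\geq\ell$.
Since $v<a+1$, a brick for a large enough fixed degree $i_0$ has $f<0$.
So w.h.p.\ there are no bricks for $i_0$, and hence none for any larger degree.
Lemma~\ref{lem:Localize} then gives vanishing in all degrees $i\geq i_0$ at once.
\end{proof}

\subsection{Dense Relations}

\begin{theorem}\label{thm:Dense}
Let $R_p$ have type $(u,v)$ with $u>u^+_{\ell,m}(v)$.
Then w.h.p.\ $\Dow(R_p)_m$ is $\ell$-acyclic over $\Z$, and hence over every field.
\end{theorem}

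We will choose a submatrix whose homology generates that of the whole complex, and then kill this homology with fresh rows.
Each fresh row attaches a cone over a random subcomplex.

\begin{lemma}\label{lem:Cones}
Let $\Sigma$ be a complex with at most $M$ vertices, let $L\subseteq\Sigma$ be a random subcomplex, and let $i\geq0$.
Suppose that for every prime $q$ and every surjection of $\rH_i(\Sigma)$ onto an $\F_q$-vector space $Q$, the image of $\rH_i(L)$ in $Q$ has expected dimension at least $\rho\dim Q$.
Let $L_1,\ldots,L_{2J}$ be independent copies of $L$.
Then the images of the groups $\rH_i(L_j)$ generate $\rH_i(\Sigma)$, except with probability at most
\[
(i+3)(M+J)^{2i+2}e^{-\rho J}.
\]
\end{lemma}
\begin{proof}
Let $H_j$ be the quotient of $\rH_i(\Sigma)$ by the first $j$ images.
Apply the hypothesis to $Q=H_j\otimes\F_q$.
It shows that, given $L_1,\ldots,L_j$, the expected dimension of $H_{j+1}\otimes\F_q$ is at most $(1-\rho)\dim Q$.
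All these dimensions are at most $M^{i+1}$.
So for any one prime, $J$ steps reduce the dimension to zero, except with probability at most $M^{i+1}e^{-\rho J}$.

Use the first $J$ steps for $q=2$.
If they succeed, $H_J$ is finite.
By \eqref{eq:vertex}, it embeds in $\rH_i(\Sigma')$, where $\Sigma'$ is $\Sigma$ with separate cones attached over $L_1,\ldots,L_J$.
The order of the torsion subgroup of $\rH_i(\Sigma')$ divides any non-zero minor of maximal size of the boundary matrix $\partial_{i+1}$.
By Hadamard's inequality, it is at most $(i+2)^{(M+J)^{i+1}/2}$.
So at most $(i+2)(M+J)^{i+1}$ primes divide $|H_J|$.
Condition on $L_1,\ldots,L_J$ and take a union bound over these primes for the remaining $J$ steps.
\end{proof}

We check the hypothesis of the lemma through the following observation, which one proves by choosing a basis from the family.
\begin{quote}
$(\ast)$ If a family of vectors spans $Q$, and each member is selected with probability at least $\rho$, then the selected members span a space of expected dimension at least $\rho\dim Q$. No independence is needed.
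\end{quote}

The inductions below require uniform estimates.
For real $u,v$, call $(X,Y)$ \emph{$(u,v)$-large} if $|X|\geq\lfloor p^{-u}\rfloor$ and $|Y|\geq\lfloor p^{-v}\rfloor$.
A negative exponent imposes no condition.
In this subsection, all sets have size at most a fixed power of $1/p$.
An event holds \emph{with overwhelming probability} (\emph{w.o.p.}) if it fails with probability $O(p^C)$ for every $C$, uniformly in $X$ and $Y$.
Polynomially many such events hold simultaneously w.o.p.
The letter $\eps$ denotes a sufficiently small positive constant, and $c$ a positive constant that may change from line to line.

By Chernoff's bound, if $(X,Y)$ is $(u,v)$-large and $x\in X$, then $(X\setminus x,N(x))$ is w.o.p.\ $(u-\eps,v-1-\eps)$-large.
Neither set contains $x$.
So after exposing the edges at $x$, the restriction to this pair is again a random relation as in Definition~\ref{def:Random}.
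The same holds for a column, and by iteration for $R_p^B$ with $|B|$ bounded.

Both propositions below use the following setup when $u,v>0$.
Their hypotheses are open conditions, so we may lower $u$ and $v$ slightly.
After doing so, there are pairwise disjoint sets
\begin{equation}\label{eq:blocks}
X_0,X_1\subseteq X,\quad Y_0\subseteq Y,\qquad |X_0|=J,\quad |X_1|=2J,\quad |Y_0|=\lfloor p^{-v}\rfloor,\qquad J=\lfloor p^{-u}\rfloor.
\end{equation}
For $x\in X_1$, the set $T=N(x)\cap Y_0$ is a \emph{$p$-random subset} of $Y_0$, meaning that it contains each element independently with probability $p$.
These sets are independent of each other and of the relation on $X_0\times Y_0$.

We begin with the simpler case, in which the $\ell$-skeleton is complete.

\begin{proposition}\label{prop:Skeleton}
Let $\ell\geq-1$, $0<\theta<1$, $v=\ell+2-\theta$ and $u>m\theta$.
If $(X,Y)$ is $(u,v)$-large, then w.o.p.\ $\Dow(R_p)_m$ is $\ell$-acyclic.
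\end{proposition}
\begin{proof}
Choose sets as in \eqref{eq:blocks}, adjusting $\theta$ along with $v$.
A $(p/2)$-random subset of a set of size at least $p^{\theta-1}/2$ has at least $m$ elements with probability at least $cp^{m\theta}$.
For $\ell=-1$, it follows that w.o.p.\ some row of $X_0$ has $m$ witnesses in $Y_0$, which is the claim.

Let $\ell\geq0$ and proceed by induction.
W.o.p.\ any $\ell+1$ rows of $X$ have at least $p^{\theta-1}/2$ witnesses in $Y_0$.
The $\ell$-skeleton is then complete, so only $\rH_\ell$ is in question.
Put $\Sigma=\Dow(X_0,Y_0)_m$.

\emph{Step 1: $\rH_\ell(\Sigma)\to\rH_\ell(\Dow(R_p)_m)$ is onto.}
Enlarging $Y_0$ to $Y$ adds no $\ell$-simplices.
Next add the missing rows one at a time, in a fixed order.
Each link comes from a pair that is w.o.p.\ $(u-\eps,v-1-\eps)$-large, so it is w.o.p.\ $(\ell-1)$-acyclic by induction.
Now use \eqref{eq:vertex}.

\emph{Step 2: this map is zero.}
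A row of $X_1$ cones off $L=\Dow(X_0,T)_m$.
Couple $T\supseteq T_1\cup T_2$, where $T_1,T_2$ are independent $(p/2)$-random subsets of $Y_0$.
Call $T_1$ \emph{good} if $\Dow(X_0,T_1)_m$ contains all $\ell$-element subsets of $X_0$ and is $(\ell-1)$-acyclic.
By Chernoff's bound and induction, this holds w.o.p.
By Markov's inequality, the relation on $X_0\times Y_0$ is w.o.p.\ such that $T_1$ is good with conditional probability at least $1/2$.
Fix such a relation, satisfying also the above bound on witnesses, and fix a good $T_1$.

For each $\ell$-simplex $\sigma$ of $\Sigma$, choose a chain $g(\sigma)$ in $\Dow(X_0,T_1)_m$ with $\partial g(\sigma)=\partial\sigma$.
The cycles $\sigma-g(\sigma)$ and the cycles of $\Dow(X_0,T_1)_m$ together generate $\rH_\ell(\Sigma)$.
The latter always lie in $L$.
The cycle $\sigma-g(\sigma)$ lies in $L$ if $\sigma$ has $m$ witnesses in $T_2$, which has probability at least $cp^{m\theta}$.
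By $(\ast)$, Lemma~\ref{lem:Cones} applies with $\rho=cp^{m\theta}$.
Since $\rho J\geq p^{-\eps}$, w.o.p.\ the rows of $X_1$ kill all of $\rH_\ell(\Sigma)$.
\end{proof}

When the skeleton is incomplete, we work in the biclique complex.

\begin{proposition}\label{prop:Biclique}
Let $k\geq0$ be an integer and $\max\{u,v,u+v\}>k$.
If $(X,Y)$ is $(u,v)$-large, then w.o.p.\ $\K(R_p)$ is $(k-1)$-acyclic.
\end{proposition}
\begin{proof}
For $k=0$ the complex has a vertex.
Let $k\geq1$.
By induction, only $\rH_{k-1}$ is in question.
If $v>k$, then w.o.p.\ any $k$ rows have a witness, and Lemma~\ref{lem:Layers} with $m=0$ gives the claim.
The case $u>k$ is symmetric.
Otherwise $0<u,v\leq k$ and $u+v>k$.
Choose sets as in \eqref{eq:blocks}, arranging that $v\notin\Z$.
Put $a=\lfloor v\rfloor\leq k-1$ and $\Sigma=\K(X_0,Y_0)$.

\emph{Step 1: $\rH_{k-1}(\Sigma)\to\rH_{k-1}(\K(R_p))$ is onto.}
Add the missing rows and columns one at a time, in a fixed order.
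Each link comes from a pair that is w.o.p.\ $(u-\eps,v-1-\eps)$-large or $(u-1-\eps,v-\eps)$-large.
It is w.o.p.\ $(k-2)$-acyclic by induction, so \eqref{eq:vertex} applies.

It remains to show that the map is zero.
A row of $X_1$ cones off $L=\K(X_0,T)$.
Couple $T\supseteq T_1\cup T_2\cup T_3$, where the $T_i$ are independent $(p/3)$-random subsets of $Y_0$.

\emph{Step 2: generators built from $T_1$.}
Call $T_1$ \emph{good} if
\begin{enumerate}[(a)]
    \item $\K(X_0,T_1\cup B)$ is $(k-2)$-acyclic for every $B\subseteq Y_0$ with $|B|\leq k-1$, and
    \item every $A\subseteq X_0$ with $|A|<a$ has a witness in $T_1$.
\end{enumerate}
Condition (a) holds w.o.p.\ by induction, and (b) holds w.o.p.\ because $a<v$.
Moreover, w.o.p.\ any $a$ rows of $X_0$ have at least $p^{a-v}/2$ witnesses in $Y_0$.
As before, we fix a relation on $X_0\times Y_0$ with this last property for which $T_1$ is good with probability at least $1/2$.
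Then we fix a good $T_1$.

For $T_1\subseteq S\subseteq Y_0$, let $\overline C(S)$ be the quotient of $C(\K(X_0,S))$ by the subcomplex of simplices with fewer than $a$ rows.
By (b) and the filtration argument of Lemma~\ref{lem:Layers}, this subcomplex is acyclic.
So $\overline C(S)$ computes the homology of $\K(X_0,S)$, compatibly with inclusions.

For each basis element $\tau=A\sqcup B$ of $\overline C(Y_0)$ with $|\tau|\leq k-1$, choose
\[
h(\tau)\in\overline C(T_1\cup B)\qquad\text{with}\qquad\partial h(\tau)=\tau-h(\partial\tau).
\]
This is the usual acyclic carrier construction.
By induction on $|\tau|$, the right side is a cycle of $\overline C(T_1\cup B)$ of degree at most $k-2$, and it bounds by (a).
For a basis element $\sigma=A\sqcup B$ with $|\sigma|=k$, put
\[
z(\sigma)=\sigma-h(\partial\sigma).
\]
This is a cycle of $\overline C(T_1\cup B)$, so its class comes from $L$ whenever $B\subseteq T$.
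The linear map $z$ fixes every cycle.
Hence the classes of the $z(\sigma)$ generate $\rH_{k-1}(\Sigma)$.

\emph{Step 3: sampling the generators with $T_2$ and $T_3$.}
Let $Q$ be a quotient as in Lemma~\ref{lem:Cones}.
Call $\sigma=A\sqcup B$ \emph{available} if $|A|>a$, or if $|A|=a$ and $A$ has a witness in $T_2$.
As $a+1>v$, each $\sigma$ is available with probability at least
\[
1-(1-p/3)^{p^{a-v}/2}\geq cp^{a+1-v}.
\]
Let $Q'\subseteq Q$ be the span of the classes $z(\sigma)$ with $\sigma$ available.
By $(\ast)$, its expected dimension is at least $cp^{a+1-v}\dim Q$.

Now fix $T_2$.
For each $A$ of size $a$ that has a witness in $T_2$, choose one such witness $y_A$.
Suppose $\sigma=A\sqcup B$ with $y_A\notin B$.
In $\overline C(Y_0)$, the faces of $\sigma\cup y_A$ that omit a row are zero.
So $\partial(\sigma\cup y_A)$ is $\pm\sigma$ plus a signed sum of simplices $A\sqcup B'$ with $y_A\in B'$.
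This boundary is fixed by $z$, so the class of $z(\sigma)$ is a combination of the classes of these $z(A\sqcup B')$.

It follows that $Q'$ is spanned by classes $z(A\sqcup B)$ with $|A|>a$, or with $|A|=a$ and $y_A\in B$.
In both cases $|B\setminus T_2|\leq k-a-1$.
So $B\subseteq T_2\cup T_3$ with probability at least $(p/3)^{k-a-1}$.
Applying $(\ast)$ again, now to $Q'$, we find that Lemma~\ref{lem:Cones} applies with
\[
\rho=c\,p^{a+1-v}\,p^{k-a-1}=c\,p^{k-v}.
\]
Since $u+v>k$, we have $\rho J\geq p^{-\eps}$.
Hence w.o.p.\ the rows of $X_1$ kill all of $\rH_{k-1}(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Dense}]
Suppose first that $s<0$, so that $u>m(s+1)$.
Choose $\theta$ with $\max\{0,s+1\}<\theta<\min\{1,u/m\}$.
Then $(X,Y)$ is $(u-\eps,\ell+2-\theta)$-large, and Proposition~\ref{prop:Skeleton} applies.

If $s\geq0$, the hypothesis reads $u+v>\ell+m+1$.
For $B\subseteq Y$ with $|B|=j<m$, the rows and columns of $R_p^B$ are w.o.p.\ $(u-j-\eps,v-\eps)$-large.
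These two exponents sum to more than $\ell+2$.
By Proposition~\ref{prop:Biclique}, w.o.p.\ all the complexes $\K(R_p^B)$ are $(\ell+1)$-acyclic.
Lemma~\ref{lem:Layers} then shows that
\[
\rH_i(\Dow(R_p)_{j+1})\to\rH_i(\Dow(R_p)_j)
\]
is injective for all $i\leq\ell$ and $0\leq j<m$.
The complex $\Dow(R_p)_0$ is a non-empty simplex, so the theorem follows.
\end{proof}

\section{Persistence and Torsion}\label{sec:Persistence}
To produce homology, we find a copy of a fixed relation inside $R_p$ and show that the rest of the relation does not kill its classes.

Let $F$ be a fixed finite relation.
Choose disjoint subsets of $X$ and $Y$ of sizes $\lfloor|X|/2\rfloor$ and $\lfloor|Y|/2\rfloor$.
A \emph{placement} of $F$ is a pair of injections of its rows and columns into these two subsets.
It is \emph{realized} if it maps $F$ into $R_p$.

\begin{lemma}\label{lem:Plant}
Let $R_p$ have type $(u,v)$, and suppose that every row of $F$ has load less than $u$.
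For each placement $\varphi$, let $E_\varphi$ be an event whose probability, given that $\varphi$ is realized, is $1-o(1)$ uniformly in $\varphi$.
Then w.h.p.\ there is a realized placement $\varphi$ for which $E_\varphi$ holds.
\end{lemma}
\begin{proof}
Let $X',Y'$ be sets of rows and columns of $F$, not both empty.
A column $y$ with $d\geq1$ neighbors in $X'$ satisfies $d-v\leq d(1-v/\deg y)$.
So $e(X',Y')-v|Y'|$ is at most the total load of $X'$, and it is negative if $X'=\emptyset$.
In either case $f(X',Y')=u|X'|+v|Y'|-e(X',Y')>0$.

Let $Z$ be the number of realized placements.
Sorting pairs of placements by their overlap, as in \cite[Section~3.1]{JLR}, gives
\[
\frac{\operatorname{Var}Z}{(\E Z)^2}\leq\sum_{X',Y'}p^{f(X',Y')+o(1)}=o(1).
\]
Thus w.h.p.\ $Z\geq\E Z/2$.
The expected number of realized placements for which $E_\varphi$ fails is $o(\E Z)$, and Markov's inequality finishes the proof.
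\end{proof}

\subsection{Classes that Span the Window}

\begin{theorem}\label{thm:Persistence}
Let $p\leq p'$, and let $R_p$ and $R_{p'}$ have types $(u,v)$ and $(u',v')$.
Suppose $u>u^-_{\ell,m}(v)$ and $u'<u^+_{\ell,m}(v')$.
Then w.h.p.\ some class of $\rH_\ell(\Dow(R_p)_m)$ maps to a generator of a direct summand $\Z$ of $\rH_\ell(\Dow(R_{p'})_m)$.
In particular, the structure map is non-zero over every field.
\end{theorem}
\begin{proof}
Let $F=\Fpr$ if $s<1/(\ell+1)$, and $F=\Fsh$ otherwise.
Every row of $F$ then has load $\max\{0,u^-_{\ell,m}(v)\}<u$.
Note that $v'\geq v$, so $v'>\ell$ whenever we use $\Fpr$.

Condition on a placement being realized in $R_p$, and identify $F$ with its image.
Call the elements of this image \emph{inner}, and all other elements of $X\cup Y$ \emph{outer}.
With probability $1-o(1)$, the only edges of $G_{p'}$ between inner elements are those of $F$, and we assume this.
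We use the notation of Example~\ref{ex:Patterns}.
By Lemma~\ref{lem:Plant}, it suffices to find, with probability $1-o(1)$, a homomorphism $\rH_\ell(\Dow(R_{p'})_m)\to\Z$ sending $\zeta$ to $\pm1$.

\emph{Case 1: $v'<\ell+1$.}
Take $a=\lfloor v'\rfloor$, which equals $\ell$ if $F=\Fpr$.
The simplex $\tau$ has $a$ rows and $b=\ell+m-a\geq1$ columns.
We claim that $R_{p'}^\tau$ contains no related pair $(x,y)$.
If $x$ and $y$ were both inner, the pair would belong to $F^\tau$, which has none.
The expected numbers of pairs with only $x$ outer, with only $y$ outer, and with both outer are at most
\[
(p')^{b+1-u'+o(1)},\qquad (p')^{a+1-v'+o(1)},\qquad (p')^{\ell+m+1-u'-v'+o(1)}.
\]
All three tend to zero, because $u'+v'<\ell+m+1$ and $a\leq v'<a+1$.
So $\K(R_{p'}^\tau)$ consists of two disjoint simplices, one containing $x_0$ and the other $y_0$.
By \eqref{eq:detect} and naturality, $\pi_{B,\tau}$ is the required homomorphism.

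\emph{Case 2: $v'\geq\ell+1$.}
Put $\theta=\ell+2-v'$.
Since $0<u'<m\theta$, we have $0<\theta\leq1$.
We claim that $\sigma$ is a maximal simplex of $\Dow(R_{p'})_m$.
Suppose that $\sigma\cup x$, with $x\notin\sigma$, has $m$ witnesses, of which $k$ are outer.
If $x$ is inner, then $k\geq1$, because $\sigma$ is maximal in $\Dow(F)_m$.
This has probability at most $(p')^{\theta+o(1)}$.
If $x$ is outer, the expected number of such configurations is at most
\[
(p')^{k\theta+(m-k)-u'+o(1)}\leq(p')^{m\theta-u'+o(1)}=o(1).
\]
So $\sigma$ is maximal, and the coefficient of $\sigma$ is the required homomorphism.
\end{proof}

This completes the proof of Theorem~\ref{thm:Square}.

\subsection{Torsion}
The map $\pi_{B,\tau}$ can detect any group that we place in the link of $\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:Torsion}]
Choose a finite simplicial complex with first homology $\Gamma$, and let $F_\Gamma$ be the incidence relation between its vertices and its facets.
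The chosen complex is $\Dow(F_\Gamma)_1$, so $\rH_2(\K(F_\Gamma))\cong\Gamma$ by Lemma~\ref{lem:Layers}.
Let $C=C_\Gamma$ bound both the number of rows and the number of columns of $F_\Gamma$.

The upper bound on $t$ gives $t<\ell-2$ and $2t<\ell+m-3$.
Put $r=\ell-1$.
Form $F$ from $F_\Gamma$ by adding rows $x_1,\ldots,x_r$, columns $y_1,\ldots,y_r$ and a set $U$ of $m-1$ further columns.
Relate every pair that involves a new row or column, except for the pairs $(x_i,y_i)$.
With $a=\lfloor t\rfloor+1\leq r-1$, set
\[
B=U\cup\{y_r\},\qquad\tau=\{x_1,\ldots,x_a\}\sqcup(U\cup\{y_{a+1},\ldots,y_r\}).
\]

We first check that $\pi_{B,\tau}$ is an isomorphism for $F$.
The simplices of $\Dow(F)_m$ with a witness outside $B$ form a cone with apex $x_r$.
The summand of $B$ in Lemma~\ref{lem:Layers} is the quotient of $C(\Dow(F)_m)$ by this cone.
So the projection $\rH_\ell(\Dow(F)_m)\to\rH_\ell(\K(F^B))$ is an isomorphism.
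The complex $\K(F^B)$ is the join of $\K(F_\Gamma)$ with the $r-1$ zero-spheres $\{x_i,y_i\}$, $i<r$, and $\tau\setminus B$ contains one point of each.
The link map is therefore an iterated suspension isomorphism onto $\rH_2(\K(F_\Gamma))\cong\Gamma$.

Next we check the loads.
Columns of $F$ have degree at most $\ell+C$, and rows have at most $\ell+m+C$ neighbors.
Every load is thus at most $(\ell+m+C)(1-t/(\ell+C))$.
This is less than $t$ exactly when $t>g(\ell+C)$, where $g(x)=x(x+m)/(2x+m)$.
We have $g'\leq1$ on $[0,\infty[$.
Clearing denominators shows that $g(\ell)$ is at most each of the two terms of $t^-_{\ell,m}$ in \eqref{eq:square}.
Hence $g(\ell+C)\leq t^-_{\ell,m}+C<t$.

Finally, $\tau$ has $a>t$ rows and $\ell+m-2-a>t$ columns.
Given a realized placement, with probability $1-o(1)$ there are no additional edges between inner elements, and no outer element is adjacent to all rows or to all columns of $\tau$.
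In that case $R_p^\tau=F^\tau=F_\Gamma$.
By Lemma~\ref{lem:Plant}, such a placement exists w.h.p.
The composite
\[
\Gamma\cong\rH_\ell(\Dow(F)_m)\longrightarrow\rH_\ell(\Dow(R_p)_m)\xrightarrow{\ \pi_{B,\tau}\ }\rH_2(\K(F_\Gamma))\cong\Gamma
\]
is then an isomorphism, so $\Gamma$ is a direct summand.
\end{proof}

\subsection{Consequences and Examples}

\begin{corollary}\label{cor:Degrees}
Fix $m$, and let $R_p$ have type $(u,v)$ with $u\neq u^\pm_{\ell,m}(v)$ for all $\ell$.
Then w.h.p.\ the degrees $\ell\geq0$ with $\rH_\ell(\Dow(R_p)_m)\neq0$ are exactly those with $u^-_{\ell,m}(v)<u<u^+_{\ell,m}(v)$.
If there is just one such degree $\ell$, the homology is free.
If in addition $v>3$, the complex is homotopy equivalent to a wedge of $\ell$-spheres.
\end{corollary}
\begin{proof}
The first claim combines Theorems~\ref{thm:Sparse}, \ref{thm:Dense} and~\ref{thm:Persistence}.
Torsion in degree $\ell$ would give homology in degree $\ell+1$ over some finite field, which Theorem~\ref{thm:Sparse} excludes.
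For $v>3$ the $2$-skeleton is w.h.p.\ complete, so the complex is simply connected.
The theorems of Hurewicz and Whitehead give the last claim.
\end{proof}

\begin{example}
Table~\ref{tab:Windows} lists the first few windows for square matrices.
For $m=1$ they do not overlap; in general, for $m=1$ the only possible degree is $\lfloor u+v\rfloor-1$.
For larger $m$ the overlap can be substantial.
If $t$ is large and $m=\lfloor t\rfloor$, then \eqref{eq:square} shows that homology occupies all degrees from $t+O(1)$ to $\frac{1+\sqrt5}{2}\,t+O(1)$.

Each boundary of the phase diagram has a corner.
For $m\geq2$, the first cycles have shared witnesses when $m+1<(\ell+1)^2$, and private witnesses when $m+1>(\ell+1)^2$.
For $m\geq\ell+1$, homology dies when a given $(\ell+1)$-simplex is present with probability $n^{-1+o(1)}$, as in the Linial--Meshulam model \cite{LM,MW}.
For $2\leq m\leq\ell$ it dies polynomially earlier.
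\end{example}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lcccc}
\toprule
 & $m=1$ & $m=2$ & $m=3$ & $m=4$\\
\midrule
$\ell=0$ & $]\frac12,1[$ & $]\frac23,\frac43[$ & $]\frac34,\frac32[$ & $]\frac45,\frac85[$\\
$\ell=1$ & $]1,\frac32[$ & $]\frac97,2[$ & $]\frac32,\frac94[$ & $]\frac85,\frac{12}5[$\\
$\ell=2$ & $]\frac32,2[$ & $]\frac{16}9,\frac52[$ & $]2,3[$ & $]\frac{24}{11},\frac{16}5[$\\
$\ell=3$ & $]2,\frac52[$ & $]\frac{25}{11},3[$ & $]\frac52,\frac72[$ & $]\frac{35}{13},4[$\\
\bottomrule
\end{tabular}
\caption{The windows $]t^-_{\ell,m},t^+_{\ell,m}[$ in which $\rH_\ell(\Dow(R_p)_m)\neq0$, where $p=n^{-1/t}$.}
\label{tab:Windows}
\end{table}

\begin{remark}\label{rmk:Kahle}
For $m=1$ and $\ell\geq2$, Theorem~\ref{thm:Square} contradicts \cite[Corollary~2.9]{Kahle07} (in the numbering of the arXiv version), which asserts non-vanishing for $(\ell+1)/2<t<3(\ell+1)/4$.
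That corollary rests on \cite[Theorem~2.7]{Kahle07}.
It claims that a maximal clique $u_1,\ldots,u_k$ gives a retraction of the neighborhood complex onto $S^{k-2}$, unless there are further vertices $v_1,\ldots,v_k$ with $v_i$ adjacent to $u_j$ for all $i\neq j$.
A triangle with a pendant edge is a counterexample.
The pendant edge is a maximal clique with no such extension, yet the neighborhood complex is connected and so does not retract onto $S^0$.
The proposed retraction sends all vertices outside the clique to $u_1$, and the proof overlooks that an obstructing simplex can be witnessed by $u_1$ itself.
The same objection applies to any other non-vanishing range derived from this criterion.
\end{remark}

\begin{remark}
At the level of exponents, bounded $m$ is the only difficult case.
Consider square matrices with $m\to\infty$, and fix $j$ and $\eps>0$.
If $np^j\geq mn^\eps$, then w.h.p.\ all $j$-element sets are simplices, by Chernoff's bound.
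If $np^j\leq mn^{-\eps}$, then w.h.p.\ none is, since each has probability at most $(en^{-\eps})^m$.
So $\rH_\ell$ lives between the curves $np^{\ell+1}=m$ and $np^{\ell+2}=m$, in agreement with the limits of \eqref{eq:square} as $m\to\infty$.

Our results do not describe the behavior at the critical exponents, nor the ranks of the structure maps in the direction of $m$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BS} E.~Babson and J.~Spali\'nski. From Erd\H{o}s--R\'enyi graphs to Linial--Meshulam complexes via the multineighbor construction. arXiv:2309.05149.
\bibitem{Dowker} C.~H.~Dowker. Homology groups of relations. \emph{Ann. of Math.} 56 (1952), 84--95.
\bibitem{ER} J.~A.~Eagon and V.~Reiner. Resolutions of Stanley--Reisner rings and Alexander duality. \emph{J. Pure Appl. Algebra} 130 (1998), 265--275.
\bibitem{HS} N.~Hellmer and J.~Spali\'nski. Density sensitive bifiltered Dowker complexes via total weight. arXiv:2405.15592.
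\bibitem{HKP} C.~Hoffman, M.~Kahle and E.~Paquette. The threshold for integer homology in random $d$-complexes. \emph{Discrete Comput. Geom.} 57 (2017), 810--823.
\bibitem{Flag26} \emph{Integer homology of random flag complexes and bouquets of 3-spheres.} Preprint, arXiv:2612.49161.
\bibitem{JLR} S.~Janson, T.~\L{}uczak and A.~Ruci\'nski. \emph{Random Graphs.} Wiley, 2000.
\bibitem{Kahle07} M.~Kahle. The neighborhood complex of a random graph. \emph{J. Combin. Theory Ser. A} 114 (2007), 380--387. arXiv:math/0512077.
\bibitem{Kahle09} M.~Kahle. Topology of random clique complexes. \emph{Discrete Math.} 309 (2009), 1658--1671.
\bibitem{Kahle14} M.~Kahle. Sharp vanishing thresholds for cohomology of random flag complexes. \emph{Ann. of Math.} 179 (2014), 1085--1107.
\bibitem{LM} N.~Linial and R.~Meshulam. Homological connectivity of random 2-complexes. \emph{Combinatorica} 26 (2006), 475--487.
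\bibitem{Lovasz} L.~Lov\'asz. Kneser's conjecture, chromatic number, and homotopy. \emph{J. Combin. Theory Ser. A} 25 (1978), 319--324.
\bibitem{LP} T.~\L{}uczak and Y.~Peled. Integral homology of random simplicial complexes. arXiv:1607.06985.
\bibitem{MW} R.~Meshulam and N.~Wallach. Homological connectivity of random $k$-dimensional complexes. \emph{Random Structures Algorithms} 34 (2009), 408--417.
\bibitem{NR} U.~Nagel and V.~Reiner. Betti numbers of monomial ideals and shifted skew shapes. \emph{Electron. J. Combin.} 16(2) (2009), R3.
\bibitem{Robinson} M.~Robinson. Cosheaf representations of relations and Dowker complexes. \emph{J. Appl. Comput. Topol.} 6 (2022), 27--63.
\bibitem{SY} S.~Shukla and D.~Yogeshwaran. Spectral gap bounds for the simplicial Laplacian and an application to random complexes. arXiv:1810.10934.
\end{thebibliography}
\end{document}
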